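# The Newhouse phenomenon for continuous piecewise-linear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homoclinic tangencies of smooth maps produce open sets of maps that generically have infinitely many sinks. Their piecewise-linear counterparts, generic homoclinic corners, have no sinks nearby, and infinite coexistence in piecewise-linear maps has been known as a codimension-three phenomenon. We prove that it is locally generic. In every dimension $d\ge2$ we give an explicit parameter of the border-collision normal form near which a residual set of parameters has infinitely many sinks and infinitely many chaotic attractors. All of them are born from one stable fixed point. For $d\ge3$ the result includes homeomorphisms. It follows from a general theorem on saddle–focus cycles, which here play the role that tangencies play in Newhouse's theorem.

## 1. Introduction

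When a fixed point of a continuous piecewise-smooth map meets a switching manifold, the local dynamics is generically described, to leading order, by the *border-collision normal form* [NY, dB, S16a]

$$
f_\xi(z)=\begin{cases}f_L(z)=A_Lz+\mu e_1,& z_1\le0,\\ f_R(z)=A_Rz+\mu e_1,& z_1\ge0,\end{cases}\qquad z\in\mathbb R^d. \tag{1}
$$

The matrices $A_L,A_R$ have first columns $c^L,c^R$, ones on the superdiagonal, and zeros elsewhere. The parameter is $\xi=(c^L,c^R)\in\mathbb R^{2d}$. By scaling, only the sign of $\mu$ matters. As usual, we denote the first two entries of $c^L$ and $c^R$ by $(\tau_L,-\delta_L)$ and $(\tau_R,-\delta_R)$.

Does a generic border-collision bifurcation create only finitely many attractors? For smooth maps, generic finiteness fails. Near a dissipative homoclinic tangency there are open sets in which a residual set of maps has infinitely many sinks [N74, N79], and a dense set has infinitely many strange attractors [Co]. These results rely on quadratic tangencies, which (1) does not have.

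### Previous results

- Simpson [S16b] unfolded the codimension-one substitute for a tangency, the homoclinic corner, and showed that all nearby periodic orbits are unstable.
- Sinks do appear near a codimension-two *subsumed* connection, where a branch of an unstable manifold lies inside a stable manifold [S19].
- Infinitely many sinks coexist at certain codimension-three parameters [S14, ST].
- Any prescribed finite number of chaotic attractors can coexist [PRV, S22]. In [S22] this holds on an open set of parameters, with a stable fixed point for $\mu<0$. The open set depends on the number.
- Heterodimensional cycles of (1) were found in [GS]. Persistent ones were constructed in [G] for maps with additional pieces.

To my knowledge, infinite coexistence was not known to be dense in any open set of parameters of (1), in any dimension.

### New results

A *sink* is a periodic orbit that avoids the switching set and has all its multipliers inside the unit circle.

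A *chaotic attractor* is a compact set $\mathcal A=f(\mathcal A)$ with the following properties:

- it contains a line segment and a dense forward orbit;
- there is a nonempty compact *trapping region* $N$, with $f^n(N)\subset\operatorname{int}N$ for some $n\ge1$, such that Lebesgue-almost every point of $N$ has $\omega$-limit set $\mathcal A$ and a positive Lyapunov exponent.

**Theorem 1.** *Let $d\ge2$, and let $\xi^*$ be given by*

$$c^L=(\tfrac12,\tfrac25,0,\dots,0),\qquad c^R=(-2,-3,0,\dots,0).$$

*There are an open neighbourhood $U\subset\mathbb R^{2d}$ of $\xi^*$ and a residual set $\mathcal R\subset U$ such that:*

1. *For $\mu<0$ and $\xi\in U$, the map (1) has an attracting fixed point.*
2. *For $\mu>0$ and $\xi\in\mathcal R$, it has infinitely many sinks and infinitely many pairwise disjoint chaotic attractors. They all lie in a ball of radius $O(\mu)$ about the origin.*
3. *$\mathcal R$ is also residual in every section of $U$ in which only $(\tau_R,\delta_R)$ vary.*

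For $d=2$ the parameter is $(\tau_L,\delta_L,\tau_R,\delta_R)=(\frac12,-\frac25,-2,3)$.

For $d\ge3$, the set $U$ contains an open set on which $0<\det A_L,\det A_R<1$. There (1) is an orientation-preserving, volume-contracting homeomorphism. For $d\ge3$, part 3 also covers the subfamily $\det A_L=0$, which arises in grazing–sliding bifurcations.

The condition $d\ge2$ is sharp, because a skew tent map has at most one attractor (see [S22]).

The next statement allows nonlinear terms. In contrast with [S22], a single parameter $\xi$ works for every $n$.

**Corollary 2.** *Let $\xi\in\mathcal R$. Add to the two pieces of (1) any $C^1$ terms of size $o(|z|+|\mu|)$ that keep the map continuous. For small $\mu<0$ the resulting map has an attracting fixed point. For every $n$ there is $\mu_n>0$ such that, for all $0<\mu<\mu_n$, it has $n$ sinks and $n$ trapping regions with pairwise disjoint forward orbits. In these regions, every orbit that avoids the switching set has a positive Lyapunov exponent.*

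Theorem 1 follows from Theorem 3 below, which applies to arbitrary piecewise-affine families. We do not determine the Lebesgue measure of $\mathcal R$, and the case of planar homeomorphisms remains open.

### Method and credit

The proof has three steps.

1. A cycle between a saddle and an expanding focus makes such cycles dense in an open set of parameters (§3).
2. The rotation at the focus lets us lay a segment of the saddle's unstable manifold inside its stable manifold, by an arbitrarily small change of two parameters (§4).
3. Near such a connection, a return map is either a contraction or a robustly chaotic map (§§5–6).

Blenders, and the use of cycles with complex multipliers to obtain infinitely many sinks, are due to Bonatti and Díaz [BD96, BD99]. See [BCP] for smooth surface endomorphisms. Section 3 is an affine version of the way Li and Turaev [LT] obtain blenders from the arithmetic of multipliers. The sinks in §6 are of the type found in [S19]. Section 5 uses growth of segments as in [Mi], and a growth lemma of the kind used for billiards [CM]. The proofs are self-contained and use no numerical computation.

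## 2. Saddle–focus cycles

Let $f_\xi:\mathbb R^d\to\mathbb R^d$ be jointly continuous in $(\xi,z)$, with $\xi$ in an open subset of a Euclidean space. Write $x_+=\max(x,0)$.

A point $z_0$ is *regular* at $\xi_0$ if, near $(\xi_0,z_0)$, the map $f_\xi$ is affine with coefficients smooth in $\xi$. It is a *crease* if, near $(\xi_0,z_0)$, the map is such an affine map plus $h_\xi(z)_+\,g(\xi)$. Here $h_\xi$ is an affine function with $h_{\xi_0}(z_0)=0$, $g$ is a vector, and both are smooth in $\xi$. For (1), points with $z_1\ne0$ are regular and points with $z_1=0$ are creases.

We make the following assumptions at a parameter $\xi^*$.

**(H1)** There is a regular periodic orbit through a point $Q$. It has simple real multipliers $\sigma,\lambda$ with $|\sigma|>1$ and $0<|\sigma\lambda|<1$. Its other multipliers have modulus less than $|\lambda|$.

**(H2)** There is a regular periodic orbit through a point $P$. It has simple multipliers $\rho e^{\pm i\theta}$ with $\rho>1$ and $0<\theta<\pi$. Its other multipliers have modulus less than $1$.

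Choose affine coordinates $(u,y)=(u,v,s)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$ centred at $Q$, and $(w,r)\in\mathbb C\times\mathbb R^{d-2}$ centred at $P$. We take them smooth in $\xi$ and such that the return maps are

$$
\mathsf Q(u,y)=(\sigma u,\Lambda y),\qquad \mathsf P(w,r)=(\rho e^{i\theta}w,Rr),
$$

where $\Lambda=\operatorname{diag}(\lambda,S)$, $\|S\|<|\lambda|$ and $\|R\|<1$. For $d=2$ the coordinates $s$ and $r$ are absent.

Scale the coordinates so that these formulas hold, along regular orbits, on the boxes

$$B_Q=\{|u|<1,\ |y|<1\},\qquad B_P=\{|w|<1,\ |r|<1\},$$

and so that the boxes contain no other points of the two periodic orbits. We often use the following fact.

> If $z$ and $\mathsf Q^kz$ lie in $B_Q$, then so do all intermediate iterates. Hence $\mathsf Q^kz$ is a true iterate of $z$ under $f$. The same holds for $\mathsf P$ and $B_P$.

**(H3)** A regular orbit segment leads from a point $Z=(u_0,0)\in B_Q$ to a point $(0,r_0)\in B_P$. For the corresponding affine map $T$, the real $2\times2$ matrix $\partial w/\partial(u,v)$ is invertible.

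**(H4)** A regular orbit segment leads from a point $Y=(w_0,0)\in B_P$ to a point $(0,v_0,s_0)\in B_Q$. For the corresponding affine map $T'$, the matrix $\partial(u,v)/\partial w$ is invertible, and $u(T'(0,0))\ne0$.

All affine maps are extended to $\mathbb R^d$ by their formulas. Rotate $w$ so that $\partial w/\partial u>0$ for $T$. The image under $T$ of the $u$-axis then projects to a line $\operatorname{Im}w=\varepsilon(\xi)$, with $\varepsilon(\xi^*)=0$.

**(H5)** The differentials of $\varepsilon$ and $\theta$ are independent at $\xi^*$.

Fix any local coordinates $(\varepsilon,\theta,\xi')$ on parameter space. We call the surfaces $\xi'=\text{const}$ *slices*.

The last assumption is used only for chaotic attractors. It says that the connection from $P$ to $Q$ has a corner.

**(H6)** An orbit segment, regular except for one crease, leads from a point $K\in B_P\cap\{r=0\}$ to $B_Q\cap\{u=0\}$. Write the corresponding iterate near $K$ as $E=E^0+h_+g$, with $E^0$ and $h$ affine and $g=(g_u,g_y)$. Then $g_u\ne0$, and the restrictions of $h$ and $u\circ E^0$ to the plane $r=0$ have independent differentials.

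These assumptions persist on the hypersurface $\varepsilon=0$, so they describe a codimension-one bifurcation.

**Theorem 3.** *Under (H1)–(H5), $\xi^*$ lies in the closure of an open set $U$ with the following property. For every $n$ there is an open set $O_n\subset U$, dense in every slice of $U$, on which $f_\xi$ has at least $n$ sinks.*

*If (H6) also holds, we may require in addition $n$ pairwise disjoint chaotic attractors on $O_n$.*

*If $v_0=0$ and $\theta(\xi^*)/\pi$ is irrational, we may take $\xi^*\in U$.*

By Baire's theorem, infinitely many attractors coexist on the set $\bigcap_nO_n$, which is residual in $U$ and in each slice of $U$.

From now on we assume that $\theta(\xi^*)/\pi$ is irrational. In the rational case, apply the result at nearby points of $\{\varepsilon=0\}$ with irrational $\theta/\pi$, and take the union of the resulting sets.

## 3. Cycles are dense in an open set

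### The action on lines

In the chart at $Q$, identify the line $\ell=\{(u,y+u\hat y):u\in\mathbb R\}$ with the point $(y,\hat y)\in\mathbb R^{2d-2}$. Write $\ell=(v,\zeta)$, where $v$ is the first component of $y$ and $\zeta$ collects the other coordinates. The $u$-axis is $\ell=0$. We have

$$\mathsf Q^k\ell=(\Lambda^ky,\ \sigma^{-k}\Lambda^k\hat y),\qquad \lambda^{-k}\mathsf Q^k\ell\to(v,0).$$

For $\ell$ near $0$, the line $T\ell$ has the form

$$w=\tau+i(\eta+\kappa\tau),\qquad r=r_1+\tau r_2\qquad(\tau\in\mathbb R),$$

where $\eta,\kappa,r_1,r_2$ are smooth in $(\xi,\ell)$. At $\ell=0$ we have $\eta=\varepsilon$ and $\kappa=0$, and $b:=\partial_v\eta\ne0$ by (H3). Hence

$$
H_k(\xi,\ell):=\eta(\xi,\mathsf Q^k\ell)=\varepsilon+\lambda^k\,(bv+o(1))\qquad(k\to\infty). \tag{2}
$$

The error tends to zero in $C^1$ on bounded sets of lines, uniformly for $\xi$ near $\xi^*$.

After reparametrisation, the line $\mathsf P^mT\mathsf Q^k\ell$ is

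$$
w=e^{im\theta}\big(\tau+i(\rho^mH_k+\kappa\tau)\big),\qquad r=R^m(r_1+\rho^{-m}\tau r_2), \tag{3}
$$

with $\kappa,r_1,r_2$ evaluated at $\mathsf Q^k\ell$.

Define the lines

$$L(t,\varphi)=\{(e^{i\varphi}(\tau+it),0):\tau\in\mathbb R\},$$

and put $\varphi_0=\arg w_0$. By (H4), $w_0\ne0$, and in the plane $r=0$ the line $L(0,\varphi_0)$ crosses the line $u\circ T'=0$ transversally at $Y$. So, at $\xi^*$, the line

$$\Gamma(t,\varphi)=(\Gamma_v,\Gamma_\zeta):=T'L(t,\varphi)$$

is a smooth function of $(t,\varphi)$ on a small closed square centred at $(0,\varphi_0)$.

Changing either $t$ or $\varphi$ moves the crossing point with nonzero speed. By (H4), $v\circ T'$ is an affine coordinate on the line $u\circ T'=0$. So we may assume that $\partial_t\Gamma_v$ and $\partial_\varphi\Gamma_v$ do not vanish on the square.

Fix an open neighbourhood $N_Y\subset B_P$ of $Y$ on which $T'$ is an iterate of $f$ along regular orbits, with values in $B_Q$, for all $\xi$ near $\xi^*$. Shrink the square and choose $\iota>0$ so that the part of each $L(t,\varphi)$ where $|u\circ T'|\le\iota$ lies in $N_Y$.

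Call a line $\ell$ *realised* if the segment $\ell\cap\{|u|\le\iota\}$ lies in $B_Q$ and is the image, along regular orbits, of a segment of the $u$-axis in $B_Q$. In particular, $0$ is realised.

Make the following choices.

- Choose $\delta>0$ and a compact interval $I_\varphi$ around $\varphi_0$, interior to the allowed range, which $\Gamma_v(0,\cdot)$ maps onto $[v_0-3\delta,v_0+3\delta]$.
- Choose a closed ball $\mathcal Z$ whose interior contains all values of $\Gamma_\zeta$. Put $\mathcal L=[v_0-4\delta,v_0+4\delta]\times\mathcal Z$.
- Choose $0<\beta\le1$ with $\beta|\partial_t\Gamma_\zeta|\le\frac12|\partial_t\Gamma_v|$ on the square.

A *wall* is the graph $\{v=\psi(\zeta)\}\subset\mathcal L$ of a $\beta$-Lipschitz function $\psi:\mathcal Z\to[v_0-2\delta,v_0+2\delta]$.

**Lemma 4.** *There are finitely many maps $G_j=T'\mathsf P^{m_j}T\mathsf Q^{k_j}$, acting on lines, and an open neighbourhood $V$ of $\xi^*$, such that for all $\xi\in V$:*

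1. *$G_j(\mathcal L\cup\{0\})\subset\mathcal L$, and $\|D_\ell G_j\|\le\frac12$ on $\mathcal L$.*
2. *If $\ell\in\mathcal L\cup\{0\}$ is realised, then so is $G_j\ell$.*
3. *For every wall $W$ there are an index $j$ and a wall $W'$ with $G_j(W')\subset W$.*

*Proof.* **Limit maps.** Work first at $\xi^*$. Consider the closure of $\{(m\log\rho,m\theta):m\ge1\}$ in the torus

$$\big(\mathbb R/(\log\lambda^2)\mathbb Z\big)\times\big(\mathbb R/2\pi\mathbb Z\big).$$

It is a closed subgroup, and each of its elements is a limit with $m\to\infty$. Since $\theta/\pi$ is irrational, it projects onto the second factor. It therefore contains a one-parameter subgroup $\{(c_0\varphi,\varphi):\varphi\in\mathbb R\}$.

Fix a large integer $j_0$, and put $a(\varphi)=b\lambda^{2j_0}e^{c_0\varphi}$. For each $\varphi\in I_\varphi$ there is a sequence $k,m\to\infty$ along which

$$m\theta\to\varphi \pmod{2\pi},\qquad b\rho^m\lambda^k\to a(\varphi).$$

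Since $\varepsilon=0$, (2) and (3) show that along this sequence $T'\mathsf P^mT\mathsf Q^k$ converges in $C^1$, near $\mathcal L\cup\{0\}$, to

$$G^\varphi(v,\zeta)=\Gamma(a(\varphi)v,\varphi).$$

We take $j_0$ so large that every $G^\varphi$ maps $\mathcal L\cup\{0\}$ into $\operatorname{int}\mathcal L$ and has derivative of norm at most $\frac14$. Property 1 then holds far along each sequence.

**Property 2.** Far along each sequence, the segment $T'\mathsf P^mT\mathsf Q^k\ell\cap\{|u|\le\iota\}$ is the $T'$-image of a segment in $N_Y$. That segment is the $\mathsf P^m$-image of a segment of $T\mathsf Q^k\ell$ on which $|w|<\rho^{-m}$.

The latter segment is close to $T(Z)$, and is the $T$-image of a segment of $\mathsf Q^k\ell$ close to $Z$. This in turn is the $\mathsf Q^k$-image of a segment of $\ell$ on which $|u|<|\sigma|^{-k}<\iota$. If $\ell$ is realised, all four steps are iterates of $f$ along regular orbits.

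**Property 3.** Let $W$ be the graph of $\psi$. For $j_0$ large, the $v$-coordinate of $\Gamma(a(\varphi)v_0,\varphi)$ is below $v_0-2\delta$ at one end of $I_\varphi$ and above $v_0+2\delta$ at the other. So this point lies on $W$ for some $\varphi$.

By the choice of $\beta$, there is $c_1>0$, independent of $\varphi$, such that

$$|\partial_vG^\varphi_v|-\beta|\partial_vG^\varphi_\zeta|\ge2c_1 .$$

Let $G:\mathcal L\to\mathcal L$ be within $C^1$-distance $\epsilon_0\le c_1/2$ of $G^\varphi$, and put $\Theta=G_v-\psi\circ G_\zeta$. Then:

- $\Theta$ is monotone in $v$, with difference quotients of modulus at least $c_1$;
- $\Theta$ is $2\epsilon_0$-Lipschitz in $\zeta$;
- $|\Theta(v_0,\zeta)|\le2\epsilon_0$ for all $\zeta$.

If $2\epsilon_0/c_1\le\min(\beta,\delta)$, the zero set of $\Theta$ is therefore a wall, and $G$ maps it into $W$. The number $\epsilon_0$ does not depend on $W$ or $\varphi$.

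The family $\{G^\varphi\}$ is compact in $C^1$. So we can choose finitely many maps $G_j$, far along the sequences, such that every $G^\varphi$ is within $\epsilon_0/2$ of one of them. The estimates for these finitely many maps persist on a neighbourhood $V$ of $\xi^*$. ∎

### The open set

Shrink $V$ so that the $\xi$-derivatives of the $G_j$ are bounded on it. For a large $k_0$, set

$$
U=\bigcup_{k\ge k_0}U_k,\qquad U_k=\Big\{\xi\in V:\ \Big|\frac{\varepsilon}{b\lambda^k}+v_0\Big|<\delta\Big\}.
$$

On the $\varepsilon$-axis through $\xi^*$, the function $\varepsilon+v_0b\lambda^k$ has a zero that tends to $\xi^*$ as $k\to\infty$. Hence $\xi^*\in\overline U$. If $v_0=0$, then $\xi^*\in U$.

**Proposition 5.** *Arbitrarily close to any $\xi_0\in U$, and in the same slice, there is a parameter $\xi_1$ at which a regular orbit segment leads from a point $(u_*,0)\in B_Q$, with $u_*\neq0$, to $B_P\cap\{w=0\}$.*

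*For $\xi$ near $\xi_1$, the corresponding affine map $\widetilde T$ satisfies*

$$
w(\widetilde T(u,0))=e^{i\vartheta}\big(q\,(u-u_*)+i\tilde\varepsilon\big), \tag{4}
$$

*where $\vartheta$, $q>0$, $u_*$ and $\tilde\varepsilon$ are smooth real functions of $\xi$, and $\tilde\varepsilon(\xi_1)=0$. The pair $(\tilde\varepsilon,\theta)$ is a local coordinate system on the slice.*

*Proof.* Let $\xi_0\in U_k$. By (2), if $k_0$ is large, the set $W_0=\{\ell\in\mathcal L:H_k(\xi_0,\ell)=0\}$ is a wall. Lemma 4, applied at $\xi_0$, gives walls $W_n$ and indices $j_n$ with $G_{j_n}(W_n)\subset W_{n-1}$.

For $\xi\in V$ define

$$\ell_n(\xi)=G_{j_1}\circ\dots\circ G_{j_n}(G_1(0)),\qquad \eta_n(\xi)=H_k(\xi,\ell_n(\xi)).$$

The lines $\ell_n(\xi)$ are realised. At $\xi_0$, the set $G_{j_1}\circ\dots\circ G_{j_n}(\mathcal L)$ meets $W_0$ and has diameter $O(2^{-n})$. Hence $\eta_n(\xi_0)\to0$.

By the chain rule and Lemma 4(1), $\|D_\xi\ell_n\|\le2\sup_j\|\partial_\xi G_j\|$ for all $n$. So $\mathsf Q^k\ell_n$ and its $\xi$-derivative are $O(k|\lambda|^k)$, uniformly in $n$. Since $\eta(\xi,0)=\varepsilon$, we obtain

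$$\partial_\varepsilon\eta_n=1+O(k|\lambda|^k)\ge\tfrac12$$

when $k_0$ is large.

For large $n$, a change of $\varepsilon$ by at most $2|\eta_n(\xi_0)|$ therefore gives a parameter $\xi_1$ with $\eta_n(\xi_1)=0$. At $\xi_1$ the line $T\mathsf Q^k\ell_n$ meets $\{w=0\}$.

For $V$ small and $k_0$ large, the meeting point is the image of a point of $\mathsf Q^k\ell_n$ close to $Z$. It thus comes from the realised segment of $\ell_n$. This gives the required orbit segment. We have $u_*\ne0$ because the orbit converges to that of $P$.

Finally, (4) holds with $\tilde\varepsilon=\pm\eta_n/\sqrt{1+\kappa^2}$. So $\partial_\varepsilon\tilde\varepsilon(\xi_1)\ne0$. ∎

## 4. Laying an unstable segment in the stable manifold

We treat two cases together.

- In **case C** (chaotic attractors), $K,E,E^0,h,g$ are as in (H6).
- In **case S** (sinks), put $K=Y$, $E=E^0=T'$ and $g=0$. Let $h$ be any affine function that vanishes at $Y$ and whose differential on $r=0$ is independent of that of $u\circ T'$.

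In both cases, if $V$ was chosen small, the lines $u\circ E^0=0$ and $h=0$ of the plane $r=0$ cross transversally near $K$ for every $\xi\in V$. Around the crossing point, $E$ is an iterate of $f$ with values in $B_Q$.

Let $\xi_1$ and $\widetilde T$ be as in Proposition 5. For an integer $m$ put $\Psi=\mathsf P^m\widetilde T$ and

$$\Phi=E\circ\Psi=\Phi^0+x_+\,g,\qquad \Phi^0=E^0\circ\Psi,\qquad x=h\circ\Psi .$$

Write $\Phi^0=(\Phi^0_u,\Phi^0_y)$. Let $\mathrm{Aff}\cong\mathbb R^2$ be the space of affine functions of $u$. The equation $\Phi_u^0(\cdot,0)=0$ in $\mathrm{Aff}$ says that $\Phi^0$ maps the unstable line of $Q$ into its stable hyperplane.

**Lemma 6.** *For every neighbourhood of $\xi_1$ in its slice, there are an integer $m$ and a continuous family of parameters in that neighbourhood, indexed by a closed disc $\Delta$, such that:*

1. *Throughout the family, $x=h_u(u-u_1)+h_y\cdot y$ with $h_u\ne0$ and $0<|u_1|<1$. In case C, $h_ug_u<0$.*
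2. *Near $(u_1,0)$, the map $\Phi$ is an iterate of $f$ with values in $B_Q$. The orbits are regular, apart from the passage near the crease in case C.*
3. *The map $\Delta\to\mathrm{Aff}$ given by $\Phi^0_u(\cdot,0)$ does not vanish on $\partial\Delta$ and has nonzero winding number there.*

*Proof.* At $\xi_1$, write the line $\{u\circ E^0=0,\ r=0\}$ as $L(t_*,\varphi_*)$. Then

$$u(E^0(w,0))=c_2\big(\operatorname{Im}(e^{-i\varphi_*}w)-t_*\big),\qquad c_2\ne0.$$

Replacing $(t_*,\varphi_*)$ by $(-t_*,\varphi_*+\pi)$ reverses the parametrisation of this line. In case C, choose the orientation for which $g_u\,dh/d\tau<0$. Let $\Delta$ be a small disc centred at $(t_*,\varphi_*)$.

Let $\varphi_m\in[0,2\pi)$ be congruent to $m\theta(\xi_1)+\vartheta(\xi_1)$ modulo $2\pi$. To $(t,\varphi)\in\Delta$ assign the parameter in the slice determined by

$$\theta=\theta(\xi_1)+\frac{\varphi-\varphi_m}{m},\qquad \rho^m\tilde\varepsilon=t,\qquad |\tilde\varepsilon|\le m^{-2}.$$

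Here $\rho$ depends on the parameter. On the stated interval,

$$\partial_{\tilde\varepsilon}(\rho^m\tilde\varepsilon)=\rho^m\big(1+O(1/m)\big).$$

So for large $m$ the solution exists, is unique, and is continuous in $(t,\varphi)$. It tends uniformly to $\xi_1$ as $m\to\infty$.

Substitute $u=u_*+\tau/(q\rho^m)$. By (4),

$$\Psi(u,0)\longrightarrow\big(e^{i\varphi}(\tau+it),\,0\big)\qquad(m\to\infty),$$

uniformly on $\Delta$ and for bounded $\tau$.

For small $\Delta$, the limit line crosses $h=0$ transversally near $K$, with the chosen orientation. Thus $u_1=u_*+O(\rho^{-m})$, and both $\widetilde T(u_1,0)$ and $\Psi(u_1,0)$ lie in $B_P$. This proves 1 and 2 for large $m$.

As a function of $\tau$, $\Phi^0_u(u,0)$ converges to

$$c_2\big(\tau\sin(\varphi-\varphi_*)+t\cos(\varphi-\varphi_*)-t_*\big).$$

The two coefficients of this function vanish at the centre of $\Delta$, and their Jacobian in $(t,\varphi)$ is nonsingular there. So the winding number is $\pm1$ for small $\Delta$ and large $m$.

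Passing from $\tau$ to $u$ acts on the coefficients by linear isomorphisms that are continuous on all of $\Delta$. It therefore preserves the winding number up to sign. ∎

## 5. A robust chaotic attractor

This section is independent of the preceding ones. It treats the map that will arise as a rescaled return map in case C.

**Lemma 7.** *On $\mathbb R\times\mathbb R^{d-1}$ let*

$$
F_0(x,y)=\big(x+1-Bx_++c\cdot y,\ \ Dy+e+Bx_+\gamma\big), \tag{5}
$$

*where $B\ge100$ and $|c|,\|D\|,|e|,|\gamma|\le\epsilon:=\frac1{100}$. Put*

$$N=\{x+|y|\le2,\ \ x-|y|\ge-3B\}.$$

*Let $F$ be an affine map plus $x_+$ times a vector, with coefficients sufficiently close to those of $F_0$. Then $F(N)\subset\operatorname{int}N$, and $F$ has a chaotic attractor with trapping region $N$.*

*Proof.* **Step 1: open properties.** Let $M_-$ and $M_+$ be the linear parts of $F$ on $x\le0$ and $x\ge0$. Define the cones

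$$C^u=\{|\dot y|\le|\dot x|/2\},\qquad C^s=\{|\dot x|\le|\dot y|/2\}.$$

Measure vectors in $C^u$ by the *length* $|\dot x|-|\dot y|$, which is comparable to Euclidean length. Fix an integer $J\ge6B+1$. We claim:

- **(a)** $F(N)\subset\operatorname{int}N$. On $N\cap\{x\le0\}$, the map $F$ increases $x-|y|$ by more than $\frac12$. So at most $J$ consecutive points of an orbit in $N$ lie in $x\le0$.
- **(b)** $F$ maps $N\cap\{x=0\}$ into $x>\frac12$.
- **(c)** $M_\pm$ preserve $C^u$. They multiply lengths by at least $2^{-1/J}$ for $M_-$, and by at least $B/2$ for $M_+$.
- **(d)** If $M_\pm(\dot x,\dot y)=(\dot x',\dot y')\in C^s$, then $(\dot x,\dot y)\in C^s$ and $|\dot y'|\le|\dot y|/2$.
- **(e)** $F$ has a saddle fixed point $X\in\operatorname{int}N$ with unstable line in $C^u$ and stable hyperplane in $C^s$. The part $W^s$ of that hyperplane over $|y|\le2$ lies in $0<x<\frac12$ and is forward invariant.

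We check these for $F_0$ with room to spare. They then hold for nearby $F$ by compactness.

On $N\cap\{x\le0\}$,

$$x'+|y'|\le x+1+\epsilon+2\epsilon(2-x)\le1+5\epsilon,\qquad x'-|y'|\ge x-|y|+1-\epsilon.$$

On $N\cap\{x\ge0\}$ we have $x,|y|\le2$, so

$$x'+|y'|\le1+5\epsilon,\qquad x'-|y'|\ge1-5\epsilon-2(1+\epsilon)B>-3B.$$

On $N\cap\{x=0\}$ we have $x'\ge1-2\epsilon$. This proves (a) and (b).

For a vector in $C^u$, the matrix $M_-$ gives $|\dot x'|\ge|\dot x|-\epsilon|\dot y|$ and $|\dot y'|\le\epsilon|\dot y|$, so it does not decrease length. The matrix $M_+$ gives $|\dot x'|\ge(B-1-\epsilon)|\dot x|$ and $|\dot y'|\le\epsilon(B+1)|\dot x|$. This proves (c).

Suppose the image vector lies in $C^s$. For $M_-$ this forces $|\dot x|\le2\epsilon|\dot y|$. For $M_+$ it forces $(B-1-\epsilon B/2)|\dot x|\le\frac32\epsilon|\dot y|$, and hence $B|\dot x|\le2\epsilon|\dot y|$. In both cases $|\dot y'|\le2\epsilon|\dot y|$. This proves (d).

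For any infinite sequence of the matrices $M_\pm$, there is a hyperplane all of whose successive images lie in $C^s$. Indeed, the preimages of $\{\dot x=0\}$ under the finite products are hyperplanes by (c), and by (d) any limit of them will do. Taking the constant sequence shows that $M_+$ has the splitting stated in (e).

The fixed point of the right piece of $F_0$ satisfies $Bx=1+c\cdot y$ and $y=Dy+e+(1+c\cdot y)\gamma$, so $|y|\le3\epsilon$. On its stable hyperplane, $B|\dot x|\le2\epsilon|\dot y|$. Hence $|Bx-1|<\frac12$ on $W^s$. Forward invariance follows from (d). This proves (e).

**Step 2: a growth estimate.** A *u-segment* is a nondegenerate segment $I\subset N$ with direction in $C^u$. We write $|I|$ for its length.

An *itinerary* of a point $z$ is a sequence of signs of $x(F^iz)$, where either sign is allowed at a zero. The *$n$-pieces* of $I$ are its maximal nondegenerate subsegments with a common itinerary of length $n$. The map $F^n$ sends each of them affinely onto a u-segment. Put

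$$Z_n(I)=\sum_{I'\ n\text{-piece of }I}\frac{|I'|}{|F^nI'|}.$$

By (a) and (c), an itinerary with at least $t$ plus signs multiplies lengths by at least $\frac12(B/4)^t$. In particular, every orbit in $N$ that avoids $x=0$ has a positive Lyapunov exponent. Only countably many points of a u-segment ever hit $x=0$.

Let $n_0=J+1$ and $z\in N$. Let $t\ge1$ be the number of times $i<n_0$ with $x(F^iz)>0$. By (b), there are at most $t+1$ times $i<n_0$ with $x(F^iz)=0$. So the reciprocal expansion factors of the length-$n_0$ itineraries of $z$ sum to at most

$$2^{t+1}\cdot2\,(4/B)^t<\tfrac12.$$

Every such itinerary of a point near $z$ is an itinerary of $z$. By compactness there is $\delta_0>0$ such that $Z_{n_0}(I)\le\frac12$ whenever $|I|\le\delta_0$. Subdividing a general $I$ gives $Z_{n_0}(I)\le\frac12+|I|/(2\delta_0)$. Applying this to the images of the $n$-pieces gives

$$Z_{n+n_0}(I)\le\tfrac12Z_n(I)+\frac{|I|}{2\delta_0}.$$

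Thus $Z_n(I)\le C$ for a constant $C$ independent of $n$ and $I$, and $\limsup_nZ_n(I)\le|I|/\delta_0$. Two facts follow.

- **(G1)** For all large $n$, at least half of $I$ lies in $n$-pieces whose images have length at least $\delta_0/4$.
- **(G2)** For every $a>0$, the set $\{z\in I:|x(F^nz)|\le a\}$ has length at most $2Ca$.

**Step 3: every u-segment eventually crosses $W^s$.** Call a nondegenerate subsegment of the image of a piece of $I$ a *descendant* of $I$. We show that some descendant joins $x=0$ to $x=\frac12$. By (e), it then crosses $W^s$ at an interior point.

Suppose there is no such descendant, and let $I_0$ be any descendant. We find a descendant in $x\ge0$ of length at least $|I_0|/16$.

If half of $I_0$ lies in $x\ge0$, we are done. Otherwise, iterate its part in $x\le0$ until it first meets $x>0$. This takes at most $J$ steps and gives a descendant $I_1$ with $|I_1|\ge|I_0|/4$.

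If half of $I_1$ lies in $x\ge0$, we are done. Otherwise, its part in $x\le0$ has length at least $|I_0|/8$ and an endpoint on $x=0$. The image of this part has length at least $|I_0|/16$, and by (b) it has an endpoint in $x>\frac12$. By our supposition, it lies in $x>0$.

One more iterate gives a descendant of length at least $B|I_0|/32>2|I_0|$. Repeating this contradicts the boundedness of $N$.

**Step 4: the attractor.** Let $W\subset N\cap\{x>0\}$ be a small closed segment of the unstable line, centred at $X$. Put

$$\mathcal A=\overline{\textstyle\bigcup_{n\ge0}F^n(W)}.$$

Since $W\subset F(W)$, we have $F(\mathcal A)=\mathcal A$.

Let $O$ be an open set that meets $\mathcal A$. Choose $j$ and a closed nondegenerate segment $W'$ in the relative interior of $W$ with $F^j(W')\subset O$.

We claim that every u-segment $I$ with endpoints close enough to those of $W'$ is *good*: $F^j(I)\subset O$, and at least half of the points $z\in I$ satisfy $\omega(z)\subset\mathcal A$.

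The first property follows from continuity. For the second, fix $a>0$ with $4Ca<|W'|/4$. By (G2), at least half of the points $z\in I$ satisfy

$$|x(F^nz)|>a2^{-n}\quad\text{for all }n\ge0.$$

For such a point, take the hyperplane that Step 1 provides for its itinerary. In the parallel hyperplane through $z$, consider the disc $|\dot y|\le a$ centred at $z$. By (d) and induction, every point of this disc has the same itinerary as $z$ and is asymptotic to $z$. The cones $C^u$ and $C^s$ are uniformly transverse, so the disc meets $W$ when $z$ is close enough to $W'$. Then $\omega(z)\subset\mathcal A$, which proves the claim.

By Step 3 and the affine saddle dynamics near $W^s\cup W$, every u-segment has a subsegment that some iterate maps, without meeting $x=0$, onto a segment as close to $W'$ as we wish. This property persists for nearby u-segments.

The u-segments of length at least $\delta_0/4$ form a compact family. So there is $\kappa_0>0$ such that each of them has a subsegment of relative length at least $\kappa_0$ that is mapped affinely onto a good segment.

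Fix $n_1$ and consider the Borel set

$$\{z\in N:\ \omega(z)\subset\mathcal A,\ \text{ and }F^nz\in O\text{ for some }n\ge n_1\}.$$

By (G1), it occupies a proportion at least $\kappa_0/4$ of every u-segment. By the Lebesgue density theorem, it has full measure in every u-segment.

Now intersect over all $n_1$, and over the members $O$ of a countable base that meet $\mathcal A$. It follows that $\omega(z)=\mathcal A$ for almost every point of every u-segment. By Fubini's theorem this holds almost everywhere in $N$. Applied to $W$, it gives a dense orbit in $\mathcal A$. ∎

## 6. Proof of Theorem 3

Fix $m$ and $\Delta$ as in Lemma 6. We study the return map $F=\mathsf Q^k\Phi$ for large even $k$. All $O$-terms are uniform on $\Delta$. Put

$$\epsilon_k=|\sigma\lambda|^{k/2},$$

which tends to $0$ by (H1).

### The return map

Let $\alpha=\partial_y\Phi^0_u$ and $M=\partial_y\Phi^0_y$. For large $k$, the equation $y=\Lambda^k\Phi^0_y(u,y)$ has a unique solution $y=y_k(u)$. It is affine in $u$, with coefficients $O(|\lambda|^k)$. Define

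$$\tilde y=y-y_k(u),\qquad \chi_k(u)=\sigma^k\Phi^0_u(u,y_k(u))-u .$$

With primes denoting images under $F$, we have exactly

$$
\begin{aligned}
u'-u&=\chi_k(u)+\sigma^k\alpha\tilde y+\sigma^kg_ux_+,\\
y'-y&=(\Lambda^kM-I)\tilde y+\Lambda^kg_yx_+,\\
\tilde y'&=\Lambda^k(M\tilde y+g_yx_+)-\frac{dy_k}{du}\,(u'-u).
\end{aligned} \tag{6}
$$

We can prescribe $\chi_k$. Let $\chi:\Delta\to\mathrm{Aff}$ be continuous. It may depend on $k$, provided it is bounded independently of $k$. Then

$$\sigma^{-k}(\chi_k-\chi)\longrightarrow\Phi^0_u(\cdot,0)$$

uniformly on $\Delta$. By Lemma 6(3), for every large even $k$ there is a point of $\Delta$ at which $\chi_k=\chi$.

### Case S: a sink

Prescribe $\chi(u)=u_1-u$. Since $g=0$, the point $u=u_1$, $\tilde y=0$ is fixed. In the coordinates $(u-u_1,\ |\sigma/\lambda|^{k/2}\tilde y)$, equations (6) show that $F$ is linear with norm $O(\epsilon_k)$.

The fixed point is within $O(|\lambda|^k)$ of $(u_1,0)$. So both this point and its image under $\Phi$ lie in $B_Q$. By Lemma 6(2), it lies on a regular periodic orbit of $f$. This orbit is a sink, and it persists under small changes of all the parameters.

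### Case C: a chaotic attractor

Put $\nu=\sigma^{-2k}$ and prescribe the constant function $\chi=\nu/h_u$. We have $x'-x=h_u(u'-u)+h_y\cdot(y'-y)$. So (6) gives

$$
\begin{aligned}
x'&=x+\nu-Bx_++O(\sigma^k)\,\tilde y,\\
\tilde y'&=O(|\sigma\lambda|^k)\,\tilde y+O(|\lambda|^k)\,\nu+O(|\lambda|^k)\,Bx_+ ,
\end{aligned}
$$

where

$$B=-\sigma^kh_ug_u-h_y\cdot\Lambda^kg_y .$$

Each $O$-term is a constant vector or matrix. By Lemma 6(1), $B$ is positive and comparable to $\sigma^k$.

For large $k$, the pair $(x,\tilde y)$ is an affine coordinate system. In the rescaled coordinates

$$\big(x/\nu,\ \ |\sigma/\lambda|^{k/2}\,\tilde y/\nu\big),$$

the map $F$ has exactly the form (5), with $c,D,e,\gamma=O(\epsilon_k)$. So Lemma 7 applies for large $k$.

In the original coordinates, $N$ lies within $O(\sigma^{-k})$ of $(u_1,0)$. Hence $\Phi$ is an iterate of $f$ on $N$, and both $\Phi(N)$ and $F(N)$ lie in $B_Q$. It follows that $F=f^p$ on $N$ for some $p$. If $\mathcal A$ is the attractor from Lemma 7, then $\bigcup_{i<p}f^i(\mathcal A)$ is a chaotic attractor of $f$.

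Now vary all the parameters slightly, keeping $x=h_\xi\circ\Psi_\xi$ as the first coordinate. The map $F$ remains an affine map plus $x_+$ times a vector, and its coefficients vary continuously. By Lemma 7, there is still a chaotic attractor with trapping region $N$.

### Induction

To each sink just constructed, attach its orbit. To each chaotic attractor, attach the set $\bigcup_{i<p}f^i(N)$. Call these sets *carriers*. They are compact and forward invariant, and they vary continuously with the parameter.

A carrier does not contain $Q$. Otherwise the sink's periodic point, or the set $N$, would meet the orbit of $Q$. This is impossible, because they lie in $B_Q\setminus\{Q\}$.

On the other hand, every orbit in a carrier makes $k$ consecutive steps under $\mathsf Q$ in $B_Q$. It therefore comes within $O(|\sigma|^{-k/2})$ of $Q$.

Let $O_n$ be the set of $\xi\in U$ near which there are $n$ persistent sinks of this kind and, under (H6), $n$ persistent chaotic attractors of this kind, with pairwise disjoint carriers. This set is open, and $O_0=U$.

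Let $\xi_0\in O_n$. On a neighbourhood of $\xi_0$, the existing carriers avoid a fixed neighbourhood of $Q$. Proposition 5, Lemma 6 and the construction above give parameters in the same slice, arbitrarily close to $\xi_0$, with a new attractor of either type and with $k$ as large as we wish.

For large $k$, every orbit in the new carrier enters that neighbourhood of $Q$. So the new carrier is disjoint from the old ones. Adding one attractor of each required type shows that $O_{n+1}$ is dense in $O_n$ within each slice. This proves Theorem 3. ∎

All carriers consist of passages along the two periodic orbits and along the connecting orbits of (H3), (H4) and (H6). They therefore lie in a fixed bounded set.

## 7. Application to the normal form

### Proof of Theorem 1

At $\xi^*$, the nonzero eigenvalues of $A_L$ are $(1\pm\sqrt{37/5})/4$, and both lie in $(-1,1)$. The fixed point of $f_L$ has $z_1=10\mu$. This proves part 1 near $\xi^*$.

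Now let $\mu=1$. We verify (H1)–(H6) at $\xi^*$, with $v_0=0$ and $\theta/\pi$ irrational.

The plane $\Pi=\mathbb R^2\times\{0\}$ is invariant. On the quotient $\mathbb R^d/\Pi$, both matrices act as the same nilpotent shift, so the $d-2$ additional multipliers vanish. On $\Pi$, the matrices are

$$A_L=\begin{pmatrix}1/2&1\\2/5&0\end{pmatrix},\qquad A_R=\begin{pmatrix}-2&1\\-3&0\end{pmatrix}.$$

The plane $\Pi$ will be both the $(u,v)$-plane and the $w$-plane. Both matrices are invertible on $\Pi$, so the invertibility conditions in (H3) and (H4) hold automatically.

In the following orbit computations, **points of $\Pi$ are written in units of $1/408$**. The constant term of (1) is then $(408,0)$.

**(H1).** There is a periodic orbit with itinerary $RLL$:

$$Q=(211,-116)\mapsto(-130,-633)\mapsto(-290,-52)\mapsto Q .$$

The linear part of $f_L^2f_R$ is

$$M_Q=A_L^2A_R=\begin{pmatrix}-14/5&13/20\\-8/5&1/5\end{pmatrix}.$$

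It has the eigenvector $(13,8)$ with eigenvalue $\sigma=-12/5$, and the eigenvector $(1,4)$ with eigenvalue $\lambda=-1/5$. Thus $\sigma\lambda=12/25$.

**(H2).** The point $P=(68,-204)$ is fixed by $f_R$, with multipliers $-1\pm i\sqrt2$. The number $2\cos2\theta=-2/3$ is not an algebraic integer, so $\theta/\pi$ is irrational.

**(H3).** Along the itinerary $RLL$, the point $Q+t(13,8)$ and its next two images have first coordinates

$$211+13t,\qquad-130-18t,\qquad-290-48t.$$

For $|t|\le6$ these have the required strict signs, and $f^3$ acts by $t\mapsto-12t/5$. Now

$$P=Q-11\,(13,8),$$

so $P$ is the image under $f^3$ of the point with $t=55/12$. The preimages of that point along the line converge to $Q$. This is the required connection.

**(H4).** Let $(a_0,b_0)$ be the displacement of a point from $P$. Let $a_n$ be the first component of the displacement of its $n$th preimage under $f_R$. Then

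$$a_1=-b_0/3,\qquad a_{n+1}=-(a_{n-1}+2a_n)/3 .$$

If $|a_1|,|a_2|<68$, then $|a_n|<68$ for all $n\ge1$. In that case all these preimages lie in $z_1>0$, and they converge to $P$.

For $Q-P=(143,88)$ we get $a_1=-88/3$ and $a_2=-253/9$. So we may take $Y=f_R^{-j}(Q)\in\Pi$ and $T'=f_R^j$ for a large $j$. This connection ends at $Q$ itself, so $v_0=0$. Also $T'(P)=P$, and $u(P)\ne0$ by the formula for $P$ in (H3).

**(H6).** Along $RLL$, the point $Q+t(1,4)$ and its next two images have first coordinates

$$211+t,\qquad -130+2t,\qquad -290-2t.$$

So for $|t|\le29$ this point converges to the orbit of $Q$ along a regular orbit.

The crease $K_0=(0,-168)$ maps to $(240,0)=Q+29(1,4)$. For $K_0-P=(-68,36)$ we get $a_1=-12$ and $a_2=92/3$. So the $f_R$-preimages of $K_0$ in $\Pi$ are regular and converge to $P$. Take one of them in $B_P$ as $K$.

At the crease, $f=f_L+(z_1)_+(c^R-c^L)$. On $\Pi$, the differential of $u$ is proportional to $4\,dz_1-dz_2$. Its value on $c^R-c^L=(-\frac52,-\frac{17}5)$ is $-\frac{33}{5}\ne0$. Its pullback by $A_L$ is $\frac85dz_1+4\,dz_2$, which is independent of $dz_1$. These are the two conditions in (H6).

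**(H5).** Return to the original units, and vary only $(\tau_R,\delta_R)$. The plane $\Pi$ remains invariant. Put

$$A=A_L,\qquad c=c^L-c^R=(\tfrac12-\tau_R,\ \tfrac25+\delta_R),\qquad \mathbf v=(I+A)c .$$

Then $A_R=A-ce_1^{\mathsf T}$ and $f_L(P)=P+P_1c$. Hence

$$(M_Q-I)(P-Q)=f_L^2(P)-P=P_1\mathbf v .$$

Expanding $P-Q$ in eigenvectors of $M_Q$ shows that $\det(\mathbf v,M_Q\mathbf v)$ is a nonvanishing smooth multiple of $u(P)v(P)$. Here $u(P)\ne0$, and both $v(P)$ and $\varepsilon$ measure the offset of $P$ from the unstable line of $Q$. So $\det(\mathbf v,M_Q\mathbf v)$ is a nonvanishing smooth multiple of $\varepsilon$.

The identity $A^2=\frac12A+\frac25I$ gives

$$A^3(I+A)=\tfrac{143}{20}A^2-\tfrac{12}5(I+A).$$

Also $\mathbf v_1=\frac{23}{20}-\frac32\tau_R+\delta_R$. Therefore

$$M_Q\mathbf v=A^3(I+A)c-\mathbf v_1A^2c=-\tfrac{12}5\mathbf v+\big(6+\tfrac32\tau_R-\delta_R\big)A^2c .$$

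At $\xi^*$ we have $\mathbf v=(\frac{143}{20},\frac{22}5)$ and $A^2c=(\frac{133}{40},\frac{93}{50})$, whose determinant is $-\frac{1331}{1000}$. So $\varepsilon$ is a nonvanishing smooth multiple of $6+\frac32\tau_R-\delta_R$.

In the $(\tau_R,\delta_R)$-plane, the zero set of $\varepsilon$ thus has slope $\frac32$. Since $\cos\theta=\tau_R/(2\sqrt{\delta_R})$, we have $d\theta\ne0$, and the level curve of $\theta$ through $(-2,3)$ has slope $-3$. This proves (H5). It also shows that we may take the $(\tau_R,\delta_R)$-planes as slices.

Theorem 3 now gives parts 2 and 3, with $\mathcal R=\bigcap_nO_n$. ∎

### Proof of Corollary 2

Rescale $z$ by $|\mu|$. As $\mu\to0^\pm$, the two pieces converge in $C^1$, on bounded sets, to those of (1) with $\mu=\pm1$. So the attracting fixed point persists. So do any $n$ of the sinks, any $n$ of the trapping regions, and the disjointness of their forward orbits.

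Consider one of these regions, in the coordinates of Lemma 7. The perturbed return map is $C^0$-close to $F$. Its derivative is close to $M_-$ or to $M_+$, according to the piece used near the crease.

The first alternative occurs only where $x\le o(1)$. By (a), it can therefore occur only a bounded number of times in a row. The estimates in (c) were obtained with room to spare, so they persist. Vectors in $C^u$ thus grow exponentially along every orbit that avoids the switching set. ∎
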